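\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\def\SS{{\mathbb S}}
\def\TT{{\mathbb T}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\B{{\mathcal B}}
\def\eps{\epsilon}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Global synchronization of the Kuramoto model on random geometric graphs of fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is globally synchronizing if identical Kuramoto oscillators placed at its nodes
synchronize from almost every initial state. For random geometric graphs on the sphere $\SS^d$,
this has been known only when $d$ is so large, relative to the edge density, that the graph
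is an expander. We show that expansion is not needed. If nodes within a fixed distance $r$ are
joined, the graph is globally synchronizing with high probability for every $d\ge5$ and all
sufficiently small $r$, and for all $r$ once $d$ exceeds an absolute constant.
For Gaussian and exponential connection functions of any fixed range, the same holds in every
dimension $d\ge 2$. The results persist when edges are deleted at random, down to
mean degree of order $\log n$. In the proof, limits of stable equilibria are described by families
of probability measures indexed by the points of the sphere. Stability forces these measures to
be point masses that form a Sobolev map, and a conformal variation shows that this map is constant.
\end{abstract}

\section{Introduction}

The Kuramoto model (KM) is the standard setting for asking how the structure of a network
affects its ability to synchronize. For identical oscillators on an undirected graph $\Gamma_n$ with
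node set $[n]=\{1,\dots,n\}$ and adjacency matrix $A$, it reads
\be\label{KM}
\dot\theta_i=\sum_{j=1}^n A_{ij}\sin(\theta_j-\theta_i),\quad i\in[n].
\ee
We write $z_i=e^{\mathrm i\theta_i}\in\TT:=\{z\in\mathbb C:|z|=1\}$.
A state is \emph{synchronized} if $z_1=\dots=z_n$. The graph is \emph{globally synchronizing}
if the solution of \eqref{KM} converges to a synchronized state for almost every initial condition.

System \eqref{KM} is the gradient flow of $\frac12\sum_{i,j}A_{ij}(1-\cos(\theta_i-\theta_j))$.
We call an equilibrium \emph{stable} if the Hessian of this energy is positive semidefinite:
\be\label{hess}
\sum_{i,j}A_{ij}\re(z_i\bar z_j)(f_i-f_j)^2\ge0\quad\forall f\in\mathbb R^n.
\ee
The next lemma is a standard consequence of the \L ojasiewicz and center-stable manifold theorems.

\begin{lem}[{see \cite[Appendix A]{GLPR}}]\label{lem.std}
If every stable equilibrium of \eqref{KM} is synchronized, then $\Gamma_n$ is globally synchronizing.
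\end{lem}

The best known sufficient conditions for global synchronization are large minimum degree
\cite{KST, LZ, OK} and strong spectral expansion \cite{ABKSST}. Networks with short-range
connections in space have neither property. We study the following model of such networks.
Let $\sigma$ be the uniform probability measure on the unit sphere $\SS^d\subset\mathbb R^{d+1}$.
A \emph{kernel} is a nondecreasing function $K:[-1,1]\to[0,1]$ with
$$
p:=\int K(x\cdot y)\,d\sigma(y)>0 .
$$
Let $x_1,\dots,x_n$ be independent points with law $\sigma$, and let $\rho\in(0,1]$.
Given the points, the graph $G(n,K,\rho)$ contains the edges $\{i,j\}$, $i\neq j$, independently with
probabilities $\rho K(x_i\cdot x_j)$.

\begin{ex} We consider two classes of kernels.
\begin{enumerate}
\item The \emph{threshold kernel} is $K_r(s)=\mathbf 1\{s\ge\cos r\}$, $r\in(0,\pi)$.
The graph $G(n,K_r,1)$ is the random geometric graph of radius $r$.
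\item A \emph{Gaussian mixture} is a kernel
\be\label{mix}
K(s)=\int_{[0,\infty)}e^{-\beta(1-s)}\,\Pi(d\beta),
\ee
where $\Pi$ is a positive measure of mass at most $1$ with $\Pi((0,\infty))>0$. Since $|x-y|^2=2(1-x\cdot y)$,
Bernstein's theorem shows that this class contains the connection functions
$e^{-\beta|x-y|^2}$, $e^{-\beta|x-y|}$, and $(1+\beta|x-y|^2)^{-a}$ for all $\beta,a>0$.
\end{enumerate}
\end{ex}

On the circle, short-range coupling supports stable twisted states \cite{WSG, DBG}.
For $d\ge2$ the sphere is simply connected, and it is natural to ask whether random geometric graphs on it are
globally synchronizing. Topology does not decide the question, because an equilibrium
may contain vortices. Abdalla, Bandeira, and Invernizzi \cite{ABI} proved global synchronization
when $d$ grows with $n$. De Vita, Groisman, and Huang \cite{DGH} proved synchronization on $\SS^2$ for
initial data that approach a smooth profile, which leaves the global question open.
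The strongest result that we know of is due to Fernandez~V and Zhu \cite[Theorem~2.5]{FZ}.
For each fixed small $p$, it gives global synchronization in all sufficiently large fixed dimensions.
The proof uses the expander theorem of \cite{ABKSST}, so the required dimension has to diverge as $p\to0$.
Indeed, for fixed $d$ the second eigenvalue of the normalized adjacency matrix of $G(n,K_r,1)$
is asymptotically at least $\cos r$, and $r\to0$ as $p\to0$.

In this paper we answer the question without a spectral gap assumption, for kernels that do not depend on $n$.
Theorem~\ref{thm.main} states that $G(n,K,\rho)$, with $n\rho\ge C\log n$, is globally synchronizing with high probability in each of
the following cases:
\begin{itemize}
\item[(I)] $d\ge2$ and $K$ is a Gaussian mixture;
\item[(II)] $d\ge5$ and $K=K_r$ with $0<r\le r_0$;
\item[(III)] $d\ge d_0$ and $K=K_r$ with $0<r<\pi$.
\end{itemize}
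Here $r_0>0$ and $d_0$ are absolute constants. The threshold kernels outside (II) and (III), in particular those in dimensions $2$, $3$, and $4$,
are not covered.

Our starting point is the idea of Kaliuzhnyi-Verbovetskyi and Medvedev \cite{KVM} for treating
the KM on graphs with a discontinuous limit. They describe the oscillators by a measurable
family $x\mapsto\mu^x$ of probability measures on the circle. The family needs no regularity in $x$, because
continuity of the kernel in an integral sense already makes the mean field continuous. In our
setting, their mean field equation is
\be\label{MF}
\partial_t\mu^x_t+\partial_\theta\left\{\im\left(e^{-\mathrm i\theta}h_t(x)\right)\mu_t^x\right\}=0,\qquad
h_t(x)=\frac1p\int K(x\cdot y)\int_\TT z\,d\mu^y_t(z)\,d\sigma(y).
\ee
In \cite{KVM}, such families approximate solutions on finite time intervals. We use them to capture the
limit of an arbitrary sequence of stable equilibria. We then deform the limit along the conformal vector fields of
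the sphere. This device was introduced by Lawson and Simons \cite{LS} for minimal currents, and was applied
to harmonic maps by Xin \cite{Xin} and to the Ginzburg--Landau equation by Cheng \cite{Che}.
Two difficulties arise for the KM. First, the energy is nonlocal and bounded, so it controls no derivatives.
Second, for the threshold kernel the conformal variation has the wrong sign at some high frequencies.
We overcome both by extracting more information from stability.

The paper is organized as follows. In Section~\ref{sec.states}, we study stable steady states of \eqref{MF}
and find a condition on the spectrum of the kernel that forces them to be synchronized.
In Section~\ref{sec.apply}, we verify this condition in cases (I)--(III) and pass from the mean field equation to finite
graphs. Section~\ref{sec.discuss} describes what remains open.

\section{Stable states of the mean field equation}\label{sec.states}

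\subsection{The setting}

From now on, $d\ge2$ and $K$ is a kernel. For complex valued functions on $\SS^d$, let
$$
Tf(x)=\frac1p\int K(x\cdot y)f(y)\,d\sigma(y),\qquad \langle f,g\rangle=\re\int f\bar g\,d\sigma,
$$
and let $\|\cdot\|$ be the norm of $L^2(\sigma)$. The operator $T$ is symmetric, commutes with rotations, maps $L^1$ to $L^\infty$,
and satisfies $T1=1$. Being monotone, $K$ is a.e. a mixture of a constant and threshold kernels. Hence,
\be\label{L1}
\int|K(x\cdot y)-K(x'\cdot y)|\,d\sigma(y)\le C_d|x-x'|.
\ee
This is a quantitative form of the continuity assumption in \cite{KVM}.

Let $\omega(s)=(1-s^2)^{d/2-1}$ and $\Lambda_l=l(l+d-1)$. Denote by $P_l$ the zonal polynomial of degree $l$
on $\SS^d$ with $P_l(1)=1$. It satisfies
\be\label{leg}
\left((1-s^2)\omega P_l'\right)'=-\Lambda_l\omega P_l .
\ee
Write $[F]=\int_{-1}^1FK\omega\,ds\big/\int_{-1}^1K\omega\,ds$. By the Funk--Hecke formula, $T$ acts
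on spherical harmonics of degree $l$ as multiplication by $\lambda_l:=[P_l]$. We have $\lambda_0=1$ and $|\lambda_l|<1$ for
$l\ge1$. We will also need the numbers
\be\label{phi}
\phi_l:=\left[(d-1)(1-s^2)P_l'-\Lambda_l(1-s)P_l\right].
\ee
The projection of $u\in L^2(\sigma)$ onto the harmonics of degree $l$ is denoted by $u_l$.

To a measurable family $\bar\mu=(\mu^x)_{x\in\SS^d}$ of probability measures on $\TT$, we associate
$$
\nu(dx,dz)=\mu^x(dz)\sigma(dx),\qquad u(x)=\int_\TT z\,d\mu^x(z),\qquad h=Tu,\qquad \kappa=|h| .
$$
Then $0\le\kappa\le1$, and $h$ is Lipschitz continuous by \eqref{L1}.

\begin{df}\label{df.stable}
The family $\bar\mu$ is a \emph{stable state} if $\im(\bar zh(x))=0$ $\nu$-a.e., and for every real $f\in L^2(\nu)$
\be\label{S}
\int\re(\bar zh(x))f^2\,d\nu\ge\frac1p\iint K(x\cdot x')\re(z\bar z')f(x,z)f(x',z')\,d\nu\,d\nu .
\ee
It is \emph{synchronized} if there is $z_*\in\TT$ such that $\mu^x=\delta_{z_*}$ for a.e. $x$.
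\end{df}

\subsection{Regularity}

\begin{lem}\label{lem.reg}
For a stable state, $1/\kappa\in L^1(\sigma)$ and
\be\label{EL}
\mu^x=\delta_{u(x)},\qquad |u|=1,\qquad Tu=\kappa u\qquad\text{a.e.}
\ee
Moreover, $u\in W^{1,1}(\SS^d)$, and for every smooth vector field $X$
\be\label{Xu}
Xu=\mathrm i\,u f_X,\qquad f_X:=\kappa^{-1}\im(\bar u\,Xh).
\ee
\end{lem}
\begin{proof}
Let $E\subset\{\re(\bar zh)<-\eps\}$. Taking $f=\mathbf 1_E$ in \eqref{S} gives $\eps\nu(E)\le\nu(E)^2/p$.
Since $\nu$ has no atoms and $\eps>0$ is arbitrary, $\re(\bar zh)\ge0$ $\nu$-a.e. Thus, $h(x)=\kappa(x)z$ $\nu$-a.e.

Let $g$ be a bounded real function on $\SS^d$. We use \eqref{S} with $f=g(x)\re z$ and with $f=g(x)\im z$. These are weighted
versions of the test functions used in \cite{LXB, KST}. Adding the two inequalities yields
\be\label{Sg}
\int\kappa g^2\,d\sigma\ge\frac1p\iint K(x\cdot x')g(x)g(x')\,\frac{1+\re(z^2\bar z'^2)}2\,d\nu\,d\nu .
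\ee
There is $k_0>0$ such that $K(x\cdot x')\ge k_0$ on $B\times B$ for every sufficiently small cap $B$.
Take $g=\mathbf 1_B/(\kappa+\eps)$ and $I=\int g\,d\sigma$. The integrand in \eqref{Sg} is nonnegative, so
$$
I\ge\int\kappa g^2d\sigma\ge\frac{k_0}{2p}\left(I^2+\Big|\int gz^2\,d\nu\Big|^2\right)\ge\frac{k_0}{2p}I^2 .
$$
Letting $\eps\to0$, we get $\int_B\kappa^{-1}d\sigma\le2p/k_0$. Finitely many caps cover the sphere, so $1/\kappa\in L^1$.
In particular, $\kappa>0$ a.e., and $z=h(x)/\kappa(x)$ $\nu$-a.e. This proves \eqref{EL}.

The Lipschitz functions $h/(\kappa+\eps)$ converge to $u$ in $L^1$. Their gradients are dominated by
$2|\nabla h|/\kappa\in L^1$ and converge a.e. to $(\nabla h-u\nabla\kappa)/\kappa$. Thus, $u\in W^{1,1}$.
Since $\nabla\kappa=\re(\bar u\nabla h)$ a.e., we obtain \eqref{Xu}.
\end{proof}

\subsection{The conformal variation}

In this subsection, $x_0,\dots,x_d$ are the coordinates of $x\in\SS^d$. Let $X_j=e_j-x_jx$ be the conformal vector fields, and let
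$R_{jk}=x_j\partial_k-x_k\partial_j$ be the generators of rotations. For any $v\in W^{1,1}$,
\be\label{frames}
\sum_j|X_jv|^2=|\nabla v|^2=\sum_{j<k}|R_{jk}v|^2\quad\text{a.e.}
\ee

\begin{lem}\label{lem.conf}
Suppose that the sequence $(\phi_l)$ is bounded below. Then every stable state satisfies
\be\label{first}
\sum_{l\ge1}\phi_l\|u_l\|^2\le0 .
\ee
\end{lem}
\begin{proof}
By Lemma~\ref{lem.reg}, both $f_X$ and $\kappa f_X^2$ are integrable. We apply \eqref{S} to truncations of $f_X$ and use
dominated convergence to get
$$
\int\kappa|Xu|^2\,d\sigma\ge\langle Xu,TXu\rangle .
$$
Further, \eqref{Xu} gives $\kappa|Xu|^2=\re(\overline{Xu}\,Xh)$. Since $R_{jk}h=TR_{jk}u$, the last inequality
is an equality for $X=R_{jk}$. Together with \eqref{frames}, this shows that $\B(u)\le0$, where
$$
\B(v):=\sum_j\langle X_jv,TX_jv\rangle-\sum_{j<k}\langle R_{jk}v,TR_{jk}v\rangle .
$$

The quadratic form $\B$ is continuous on $W^{1,1}$ and invariant under $O(d+1)$. By Schur's lemma, it is
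diagonal in spherical harmonics, with one eigenvalue for each degree $l$. We compute this eigenvalue by averaging over a real
orthonormal basis $\{Y\}$ of degree $l$, for which the average of $Y(x)Y(y)$ is $P_l(s)$, $s=x\cdot y$.
The second sum in $\B$ gives $\Lambda_l\lambda_l=[\Lambda_lP_l]$, because $\sum_{j<k} R_{jk}^2=\Delta$.
For the first sum, we apply $X_j$ in both $x$ and $y$ and use \eqref{leg}:
$$
\sum_jX_j^{x}X_j^{y}P_l(x\cdot y)=-s(1-s^2)P_l''+(d-1+s^2)P_l'=\Lambda_lsP_l+(d-1)(1-s^2)P_l' .
$$
Therefore, $\B(v)=\sum_{l\ge1}\phi_l\|v_l\|^2$ for smooth $v$.

The heat semigroup commutes with $R_{jk}$, so $e^{\eps\Delta}u\to u$ in $W^{1,1}$ by \eqref{frames}. Hence,
$$
\lim_{\eps\to0}\sum_{l\ge1}\phi_le^{-2\eps\Lambda_l}\|u_l\|^2=\B(u)\le0 .
$$
We pass to the limit by monotone convergence in the terms with $\phi_l\ge0$ and by dominated convergence in the others.
\end{proof}

\subsection{Control of high frequencies}

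The energy of a stable state is proportional to $\sum_l(1-\lambda_l)\|u_l\|^2$. We show next that a definite share of
it is carried by the modes with $\lambda_l$ bounded away from zero. For $\gamma\in[0,1]$, set
\be\label{psi}
\psi_\gamma(\lambda)=\lambda^2+(1+\gamma)\lambda-\tfrac13(2+\gamma)(1-\gamma).
\ee

\begin{lem}\label{lem.high}
Suppose that $\lambda_l\ge-\gamma$ for all $l$. Then every stable state satisfies
\be\label{second}
\sum_{l\ge1}(1-\lambda_l)\psi_\gamma(\lambda_l)\|u_l\|^2\ge0 .
\ee
\end{lem}
\begin{proof}
Let $g=1-\kappa\ge0$ and $\tau=(2+\gamma)/3$. All integrals below are taken with respect to $\sigma$.
By \eqref{EL}, inequality \eqref{Sg} becomes
$2\int\kappa g^2\ge\langle g,Tg\rangle+\langle gu^2,T(gu^2)\rangle$. The last term is at least $-\gamma\int g^2$. Thus,
\be\label{up}
\langle g,Tg\rangle\le3\tau\int g^2-2\int g^3 .
\ee
For a lower bound, consider the symmetric nonnegative function
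$$
e(x,y)=p^{-1}K(x\cdot y)\left(1-\re\big(u(x)\overline{u(y)}\big)\right).
$$
By \eqref{EL}, $\int e(x,y)\,d\sigma(y)=g(x)$. Expanding $(g(x)+g(y)-2\tau)^2\ge0$ gives
$$
g(x)g(y)\ge2\tau\left(g(x)+g(y)\right)-\tfrac12\left(g(x)^2+g(y)^2\right)-2\tau^2 .
$$
Integrating this against $e$, we find
\be\label{down}
\langle g,Tg\rangle-\langle gu,T(gu)\rangle\ge4\tau\int g^2-\int g^3-2\tau^2\int g .
\ee
The combination of \eqref{up}, \eqref{down}, and $g^3\ge2\tau g^2-\tau^2g$ yields
$$
3\tau^2\int g-3\tau\int g^2-\langle gu,T(gu)\rangle\ge0 .
$$
Finally, $gu=(1-T)u$, $\int g=\langle u,(1-T)u\rangle$, and $\int g^2=\|(1-T)u\|^2$. Since
$3\tau^2-(3\tau+\lambda)(1-\lambda)=\psi_\gamma(\lambda)$, we arrive at \eqref{second}.
\end{proof}

\begin{thm}\label{thm.crit}
Let $\gamma\in[0,1]$ and $\lambda_l\ge-\gamma$ for all $l$. Every stable state is synchronized if one of the following holds:
\begin{itemize}
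\item[(a)] $\psi_\gamma(\lambda_l)<0$ for all $l\ge1$;
\item[(b)] there is $c\ge0$ such that $\phi_l>c(1-\lambda_l)\psi_\gamma(\lambda_l)$ for all $l\ge1$.
\end{itemize}
\end{thm}
\begin{proof}
In case (a), \eqref{second} forces $u_l=0$ for all $l\ge1$. In case (b), $(\phi_l)$ is bounded below, and we reach the same conclusion
by subtracting $c$ times \eqref{second} from \eqref{first}. Thus, $u$ is constant, and the claim follows from \eqref{EL}.
\end{proof}

\section{Application to random geometric graphs}\label{sec.apply}

\subsection{Gaussian mixtures}

\begin{lem}\label{lem.gauss}
If $K$ is a Gaussian mixture, then $\phi_l>0$ for all $l\ge1$.
\end{lem}
\begin{proof}
For $\beta>0$, let $I_l(\beta)=\int_{-1}^1e^{-\beta(1-s)}P_l\,\omega\,ds$. Integration by parts and \eqref{leg} give
\be\label{gauss}
\int_{-1}^1e^{-\beta(1-s)}\left((d-1)(1-s^2)P_l'-\Lambda_l(1-s)P_l\right)\omega\,ds
=\Lambda_l\beta^{1-d}\frac{d}{d\beta}\left(\beta^{d-1}I_l\right).
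\ee
By Rodrigues' formula, $I_l=c_l\beta^l\int_{-1}^1e^{-\beta(1-s)}(1-s^2)^{l+d/2-1}ds$ with $c_l>0$.
Substituting $y=\beta(1-s)$, we obtain
$$
\beta^{d-1}I_l=c_l\,\beta^{d/2-1}\int_0^{2\beta}e^{-y}\big(y(2-y/\beta)\big)^{l+d/2-1}dy .
$$
For $d\ge2$ and $l\ge1$, this expression has a positive derivative in $\beta$. So the left-hand side of \eqref{gauss} is positive for $\beta>0$ and, by
continuity, nonnegative at $\beta=0$. It remains to integrate it against $\Pi$.
\end{proof}

\subsection{The threshold kernel}

Let $K=K_r$. We write $S=\sin r$, $t=\cos r$, and $\alpha=(d+1)/2$.
Let $G^a_m(r)$ be the Gegenbauer polynomial of index $a$ and degree $m$, evaluated at $\cos r$ and normalized by $G^a_m(0)=1$.
We use the following classical facts \cite{Sze}, in which derivatives are taken in $r$. The function $G=G_m^a$ satisfies
\be\label{geg}
G''+2a\frac tS\,G'+m(m+2a)G=0,\qquad G'=-\frac{m(m+2a)}{2a+1}\,S\,G^{a+1}_{m-1},
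\ee
and $G=\E(t+\mathrm iUS)^m$, where $U$ has density proportional to $(1-U^2)^{a-1}$ on $[-1,1]$. In particular, $|G|\le1$.
The zeros of the polynomial are simple and lie in $(-1,1)$.

\begin{lem}\label{lem.amp}
Let $a\ge1$, $m\ge1$, $N=m+a$, and $y=S^aG^a_m$. Then
\be\label{normal}
y''+\left(N^2-a(a-1)S^{-2}\right)y=0,
\ee
and for $0<r\le\pi/2$
\be\label{amp}
S^2y'^2+\left(N^2S^2-a(a-1)\right)y^2\le M^2S^2,\qquad
M:=\frac{N\,\Gamma(a+\frac12)\Gamma(\frac m2)}{\sqrt\pi\,\Gamma(\frac m2+a)} .
\ee
\end{lem}
\begin{proof}
Equation \eqref{normal} follows from \eqref{geg}. It implies that $y'^2+(N^2-a(a-1)S^{-2})y^2$ is nondecreasing on $(0,\pi/2]$.
At $r=\pi/2$, we have $|y|\le\E|U|^m$ and $|y'|\le m\E|U|^{m-1}$, and one of $y,y'$ vanishes by parity.
Since $M=N\E|U|^{m-1}$, this gives \eqref{amp}.
\end{proof}

For $l\ge1$, put $q=G^\alpha_{l-1}$, so that $P_l'(\cos r)=\Lambda_lq(r)/d$. Let $V=\int_0^r\sin^{d-1}\vartheta\,d\vartheta$.
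Integrating \eqref{leg} over $[t,1]$, we get
\be\label{lam}
\lambda_l=\lambda_1q(r),\qquad\lambda_1=\frac{S^d}{dV}\in(0,1).
\ee
Similarly, we integrate the second term of \eqref{phi} by parts to get
\be\label{phi-cap}
\phi_l=d\left[(1-s^2)P_l'\right]-\Lambda_l(1-t)\lambda_l
=\Lambda_l\left(\frac1V\int_0^rq(\vartheta)\sin^{d+1}\vartheta\,d\vartheta-(1-t)\lambda_1q(r)\right).
\ee
By \eqref{geg}, $(S^{d+1}q')'=-(\Lambda_l-d)S^{d+1}q$. Therefore, for $l\ge2$,
\be\label{Theta}
\phi_l=-\lambda_1\Theta(r),\qquad\Theta:=\Lambda_l\left((1-t)q+\frac{dSq'}{\Lambda_l-d}\right).
\ee
Denote the first positive zero of $q$ by $r_1=r_1(l)$, and set $r_1(1)=\pi$. We start with the modes for which $r\le r_1$.

\begin{lem}\label{lem.low}
If $r\le r_1$, then $\lambda_l\ge0$ and $\phi_l\ge(d-2)\lambda_l(1-\lambda_l)$.
\end{lem}
\begin{proof}
By \eqref{phi}, $\phi_1=[(1-s)(d-1-s)]\ge(d-2)(1-\lambda_1)$. The function $q$ is nonnegative and nonincreasing on $[0,r_1]$.
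So \eqref{phi-cap} gives $\phi_l\ge(\Lambda_l/d)\,q(r)\,\phi_1$. Further, $|P_l'|\le\Lambda_l/d$ implies
$1-\lambda_l\le(\Lambda_l/d)(1-\lambda_1)$. Hence, $\phi_l\ge(d-2)q(r)(1-\lambda_l)$. Finally, $q(r)\ge\lambda_l\ge0$ by \eqref{lam}.
\end{proof}

For the remaining modes, we will establish the bounds
\be\label{side}
-0.05\le q(r)\le0.03,\qquad\Theta(r)\le0.425\,(d-2).
\ee
In the next two lemmas, $N=l-1+\alpha$, $\xi=NS$, and $\Psi=\Gamma'/\Gamma$. Note that $\Lambda_l\le N^2$. Recall also that
$\log(x-\frac12)<\Psi(x)<\log x$ for $x>\frac12$.

\begin{lem}\label{lem.small}
For every $d\ge5$, there is $r_0(d)>0$ such that \eqref{side} holds whenever $r_1(l)<r\le r_0(d)$.
\end{lem}
\begin{proof}
Fix $d$ and let $r\to0$. The condition $r_1(l)<r$ forces $l\to\infty$, and all terms $o(1)$ below are uniform over such $l$.
\begin{enumerate}
\item Let $\chi=G^{\alpha+1}_{l-2}$. By \eqref{geg},
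\be\label{chi}
q'=-\frac{\Lambda_l-d}{d+2}\,S\chi,\qquad q=t\chi+\frac{S\chi'}{d+2} .
\ee
Let $r_2$ and $r_3$ be the first positive zeros of $\chi$ and $\chi'$. By interlacing, $r_1<r_2<r_3$.
By \cite[Theorem~8.1.2]{Sze}, $Nr_2\to j_{\alpha+1/2}$ and $Nr_3\to j_{\alpha+3/2}$, where $j_a$ is the first positive zero of the
Bessel function $J_a$. The function $j_a-a$ is positive and concave on $[0,\infty)$ \cite{Elb}, and therefore nondecreasing.
Since $\alpha\ge3$, $j_{7/2}=6.9879\ldots$, and $j_{9/2}=8.1825\ldots$, for large $l$ we have
\be\label{zeros}
N\sin r_2\ge\alpha+3.98,\qquad N\sin r_3\ge\alpha+5.18 .
\ee

\item On $[r_1,r_2]$, both $q$ and $q'$ are nonpositive, so $\Theta\le0$. On $[r_2,r_3]$, \eqref{chi} gives $q\le t\chi\le0\le q'$. There
$$
\frac{\Theta'}{\Lambda_l}=-(d-1)Sq+(1-t)q'+\frac{d^2}{d+2}\,tS\chi\ge tS|\chi|\left(d-1-\frac{d^2}{d+2}\right)\ge0 .
$$
Thus, $\Theta\le\max\{0,\Theta(r_3)\}$ on $[r_1,r_3]$. Since $r_3\to0$, in estimating $\Theta$ we may assume that $r\ge r_3$.

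\item We apply Lemma~\ref{lem.amp} to $y=S^{\alpha+1}\chi$. In this case,
$$
M=(1+o(1))(d+2)\,b_\alpha N^{-\alpha},\qquad b_\alpha:=2^\alpha\Gamma(\alpha+\tfrac12)/\sqrt\pi .
$$
From \eqref{Theta} and \eqref{chi},
$$
q=\frac{Sy'+\alpha ty}{(d+2)S^{\alpha+1}},\qquad
\Theta=\Lambda_l(1-t)\,\frac{Sy'-(d+(\alpha-1)t)y}{(d+2)S^{\alpha+1}} .
$$
We have $d+(\alpha-1)t\le3\alpha-2$ and $1-t=(\frac12+o(1))S^2$. So \eqref{amp} and the Cauchy--Schwarz inequality give
$$
|\Theta|\le(1+o(1))H_\alpha(\xi),\qquad
H_\alpha(\xi):=\frac{b_\alpha}{2}\,\xi^{2-\alpha}\left(1+\frac{(3\alpha-2)^2}{\xi^2-\alpha(\alpha+1)}\right)^{1/2}.
$$
The function $H_\alpha$ is decreasing, and $\xi\ge\alpha+5.18$ by \eqref{zeros}.

The nonzero extreme values of $q$ on $[r_1,\pi/2]$ are attained at critical points, because $qq'=0$ at $\pi/2$.
At such a point $y=0$, so $|q|\le(1+o(1))b_\alpha\xi^{-\alpha}$. All these points lie in $[r_2,\pi/2]$, and those with $q>0$ lie in
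$[r_3,\pi/2]$. It is therefore enough to show that
\be\label{numbers}
\frac{b_\alpha}{(\alpha+3.98)^{\alpha}}<0.05,\qquad\frac{b_\alpha}{(\alpha+5.18)^{\alpha}}<0.03,\qquad
\frac{H_\alpha(\alpha+5.18)}{2\alpha-3}<0.425 .
\ee

\item For $\alpha=3$, we have $b_3=15$, and the three quantities in \eqref{numbers} equal $0.0441\ldots$, $0.0274\ldots$, and $0.4204\ldots$.
We claim that they decrease in $\alpha\ge3$. Let $(a,k)$ be one of the pairs $(3.98,0)$, $(5.18,0)$, $(5.18,2)$, and put $x=(\alpha+\frac12)/(\alpha+a)$. Then
$$
\frac{d}{d\alpha}\log\left(b_\alpha(\alpha+a)^{k-\alpha}\right)<\log2+\log x-x+\frac{k+\frac12}{\alpha+a}
\le\log2-1+\frac{2.5}{8.18}<0 .
$$
The remaining factor of the third quantity decreases as well, since $1/(2\alpha-3)$, $(3\alpha-2)/(2\alpha-3)$, and
$1/\left((\alpha+5.18)^2-\alpha(\alpha+1)\right)$ all decrease. \qedhere
\end{enumerate}
\end{proof}

\begin{lem}\label{lem.large}
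There is $d_0>5$ such that \eqref{side} holds whenever $d\ge d_0$, $\lambda_1>1/4$, and $r_1(l)<r$.
\end{lem}
\begin{proof}
In this proof, $C$ denotes absolute constants. The number $\lambda_1=[s]$ is the mean of the density proportional to $\omega$ on $[t,1]$.
It is nondecreasing in $t$, and for $t=1/5$ it tends to $1/5$ as $d\to\infty$. Thus, for large $d$ we have $t>1/5$ and $S<0.98$.

We apply Lemma~\ref{lem.amp} to $y=S^\alpha q$, with $m=l-1$. By \eqref{normal}, $y$ is positive and convex as long as
$\xi^2<\alpha(\alpha-1)$. Hence, $\xi^2\ge\alpha(\alpha-1)$ on $[r_1,r]$, and \eqref{amp} gives $|y'|\le M$ on this interval.
As $y(r_1)=0$, we get $|y(r)|\le Mr\le2MS$. With $\eta=MS^{1-\alpha}$, it follows that $|q|\le2\eta$ and $S|q'|\le(d+2)\eta$.
Since $1-t\le S^2$, $\Lambda_l\le2(\Lambda_l-d)$, and $\xi\ge\alpha-1$, formula \eqref{Theta} yields
\be\label{eta}
|q|+|\Theta|\le C\xi^2\eta .
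\ee

Let $\zeta=\alpha/(N-1)\le1$. By concavity, $\log(1-\zeta^2x^2)\ge\zeta^2\log(1-x^2)$. Therefore,
\begin{align*}
\log\frac{\Gamma(\frac m2+\alpha)}{\Gamma(\frac m2)}&\ge\int_0^\alpha\log\left(\tfrac{m-1}2+x\right)dx
=\alpha\log\frac{N-1}2+\frac\alpha2\int_0^1\log(1-\zeta^2x^2)\,dx\\
&\ge\alpha\log\frac{N-1}2+\alpha\zeta^2\log\frac2e .
\end{align*}
By Stirling's formula, $\Gamma(\alpha+\frac12)\le C(\alpha/e)^\alpha$. Consequently,
$$
\eta\le C\xi\,(\zeta/S)^\alpha\,(2/e)^{\alpha(1-\zeta^2)} .
$$
Next, $\zeta/S\le(1+1/\alpha)\alpha/\xi\le(\alpha+1)/(\alpha-1)$. This gives $\xi^3(\zeta/S)^\alpha\le C\alpha^3$, and also $\zeta\le0.99$ for large $d$.
By \eqref{eta}, $|q|+|\Theta|\le C\alpha^3(2/e)^{\alpha/100}$, which tends to $0$ as $d\to\infty$.
\end{proof}

We fix $d_0$ from Lemma~\ref{lem.large} and set $r_0=\min\{r_0(d):5\le d<d_0\}$.

\begin{thm}\label{thm.limit}
In cases \textup{(I)--(III)}, every stable state is synchronized.
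\end{thm}
\begin{proof}
In case (I), Lemma~\ref{lem.gauss} lets us apply Theorem~\ref{thm.crit}(b) with $\gamma=1$ and $c=0$.

Consider cases (II) and (III). If $\lambda_1\le1/4$, then $|\lambda_l|\le1/4$ for all $l\ge1$ by \eqref{lam}.
The polynomial $\psi_{1/4}(\lambda)=\lambda^2+\frac54\lambda-\frac9{16}$ is negative on $[-\frac14,\frac14]$, so Theorem~\ref{thm.crit}(a) applies.

If $\lambda_1>1/4$, then by Lemmas~\ref{lem.small} and \ref{lem.large}, \eqref{side} holds for every $l$ with $r_1(l)<r$.
Together with \eqref{lam} and Lemma~\ref{lem.low}, this shows that $\lambda_l\ge-\gamma$ for all $l$, where $\gamma=0.05$.
We verify Theorem~\ref{thm.crit}(b) with $c=(d-2)/\psi_\gamma(1)$, where $\psi_\gamma(1)=1.4008\ldots$.

Let $r\le r_1(l)$. Since $\psi_\gamma$ is convex and $\psi_\gamma(0)<0$, we have $\psi_\gamma(\lambda)<\lambda\psi_\gamma(1)$ on $[0,1)$.
The required inequality now follows from Lemma~\ref{lem.low}.

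Let $r>r_1(l)$. Then $-0.05\le\lambda_l\le0.03$, so $\psi_\gamma(\lambda_l)\le\psi_\gamma(0.03)<-0.616$. By \eqref{Theta} and \eqref{side},
$$
c(1-\lambda_l)\psi_\gamma(\lambda_l)<-\frac{0.97\cdot0.616}{1.401}(d-2)<-0.425\,(d-2)\le\phi_l. \qedhere
$$
\end{proof}

\subsection{Approximation}

We return to finite graphs. Let $d_{BL}$ be the bounded Lipschitz distance between probability measures on $\SS^d$, and let
$\|\cdot\|_{op}$ be the spectral norm of a matrix.

\begin{lem}\label{lem.approx}
Suppose that every stable state for the kernel $K$ is synchronized. Then there is $\delta>0$ with the following property.
Let $\Gamma_n$ be a graph for which there exist $x_1,\dots,x_n\in\SS^d$ and $\rho\in(0,1]$ such that
\be\label{close}
d_{BL}\Big(\frac1n\sum_i\delta_{x_i},\sigma\Big)\le\delta,\qquad
\left\|A-\rho\big(K(x_i\cdot x_j)\big)_{i,j}\right\|_{op}\le\delta\rho n,\qquad
\min_i\deg i\ge\frac{p\rho n}2 .
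\ee
Then every stable equilibrium on $\Gamma_n$ is synchronized.
\end{lem}
\begin{proof}
Otherwise, there is a sequence of graphs satisfying \eqref{close} with $\delta\to0$, each of which has a stable equilibrium $(z_i)$ that is not synchronized.
If a graph is disconnected, we choose the equilibrium equal to $1$ on one component and to $-1$ on the others.
\begin{enumerate}
\item Along a subsequence, $\nu_n=n^{-1}\sum_i\delta_{(x_i,z_i)}$ converges weakly to a measure $\nu$ with first marginal $\sigma$.
Disintegrate it as $\nu=\mu^x(dz)\sigma(dx)$. Let $F(x,z,x',z')$ be a finite sum of products of a continuous function of $(x,z)$
and a continuous function of $(x',z')$. By \eqref{close},
$$
\frac1{\rho n^2}\sum_{i,j}A_{ij}F(x_i,z_i,x_j,z_j)=\iint K(x\cdot x')F\,d\nu_n\,d\nu_n+O(\delta)\to\iint K(x\cdot x')F\,d\nu\,d\nu .
$$
The limit is justified because $K$ has at most countably many jumps, so that $K(x\cdot x')$ is continuous $\sigma\otimes\sigma$-a.e.

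Let $f$ be real and continuous. For $F=f(x,z)\im(\bar zz')$, the sum on the left vanishes. Hence, $\im(\bar zh)=0$ $\nu$-a.e.
For $F=\re(z\bar z')(f(x,z)-f(x',z'))^2$, the sum is nonnegative by \eqref{hess}. This gives \eqref{S} for continuous $f$, and by density for all real $f\in L^2(\nu)$.
Thus, $\bar\mu$ is a stable state, and so it is synchronized. After a common rotation of the phases, $\mu^x=\delta_1$ a.e.

\item We now exclude exceptional nodes, in the spirit of the amplification argument in \cite{ABKSST}.
Choose $\theta_i\in(-\pi,\pi]$ and set $y_i=(|\theta_i|-\pi/4)_+$. By the first step, only $o(n)$ of the $y_i$ are nonzero.
Let $m_i$ and $\eps_i$ be the averages of $z_j$ and $y_j$ over the neighbors $j$ of $i$. We claim that
\be\label{sub}
y_i\le5\eps_i .
\ee
This is clear if $\eps_i\ge1/2$, since $y_i\le3\pi/4$. Let $\eps_i<1/2$. Moving each $z_j$ to a nearest point of the arc $\{|\theta|\le\pi/4\}$,
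we see that $m_i$ is within $\eps_i$ of a point $\tilde m_i$ with $|\arg\tilde m_i|\le\pi/4$ and $|\tilde m_i|\ge1/\sqrt2$.
In particular, $m_i\ne0$. The equilibrium equation gives $\im(\bar z_im_i)=0$, and \eqref{hess} with $f=e_i$ gives $\re(\bar z_im_i)\ge0$.
So $z_i=m_i/|m_i|$, and $y_i\le\arcsin(\sqrt2\eps_i)\le5\eps_i$.

By \eqref{sub} and \eqref{close},
$$
\frac{p\rho n}2|y|^2\le5\,y\cdot Ay\le5\rho\Big(\delta n|y|^2+\Big(\sum_iy_i\Big)^2\Big)=o(\rho n)|y|^2 .
$$
Therefore, $y=0$ for all graphs far enough along the sequence.

\item For these graphs, all phases lie in $[-\pi/4,\pi/4]$. By our choice of the equilibria, the graphs are connected.
At a node with the largest phase, all terms in \eqref{KM} are nonpositive, so its neighbors have the same phase.
By connectedness, the equilibrium is synchronized. This is a contradiction. \qedhere
\end{enumerate}
\end{proof}

\subsection{The main result}

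\begin{thm}\label{thm.main}
There are absolute constants $r_0>0$ and $d_0$ with the following property. Suppose that
\begin{itemize}
\item[\textup{(I)}] $d\ge2$ and $K$ is a Gaussian mixture, or
\item[\textup{(II)}] $d\ge5$ and $K=K_r$ with $0<r\le r_0$, or
\item[\textup{(III)}] $d\ge d_0$ and $K=K_r$ with $0<r<\pi$.
\end{itemize}
Then there is $C=C(d,K)$ such that for every sequence $\rho_n\in(0,1]$ with $n\rho_n\ge C\log n$ for large $n$,
$$
\lim_{n\to\infty}\P\big(G(n,K,\rho_n)\text{ is globally synchronizing}\big)=1 .
$$
In particular, this holds for $\rho_n=1$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm.limit}, Lemma~\ref{lem.approx} applies. Let $\delta\in(0,1)$ be as in that lemma. In view of Lemma~\ref{lem.std}, it is enough to show that
the three conditions in \eqref{close} hold with probability tending to $1$.
\begin{enumerate}
\item The first condition follows from the law of large numbers.
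\item Given the points, $A-\rho_n(K(x_i\cdot x_j))_{i,j}$ is the sum of a diagonal matrix of norm at most $\rho_n$ and of independent centered
symmetric matrices of norm at most $1$, one for each pair of nodes. The sum of their variances has norm at most $n\rho_n$.
By the matrix Bernstein inequality \cite[Theorem~1.4]{Tro}, for $n\ge2/\delta$ the second condition fails with probability at most $2n\exp(-\delta^2n\rho_n/10)$.
\item Each degree is binomial with parameters $n-1$ and $p\rho_n$. By the Chernoff bound, for large $n$ the third condition fails with probability
at most $n\exp(-pn\rho_n/10)$.
\end{enumerate}
The last two bounds tend to $0$ for $C=20\max\{\delta^{-2},p^{-1}\}$.
\end{proof}

\section{Discussion}\label{sec.discuss}

Theorem~\ref{thm.main} applies to graphs with arbitrarily small spectral gap and arbitrarily large diameter. Here synchronization comes from
the curvature of the sphere. Rotating a phase pattern leaves its energy unchanged. On average over $j$, moving it along the conformal field $X_j$ does strictly better to
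second order, and so the pattern is unstable. At low frequencies and short range, the gain is proportional to $d-2$, as it is for harmonic maps \cite{Xin}.
The families of measures from \cite{KVM} allow us to use this argument without knowing beforehand that the phase has a pointwise limit.
The graph enters only through \eqref{close}, so the conclusion also holds for deterministic graphs that satisfy these conditions.

For Gaussian mixtures, the theorem covers every simply connected sphere and every fixed range of interaction. For the threshold kernel, we have not
treated dimensions $2$, $3$, and $4$, nor all radii $r>r_0$ in the finitely many dimensions $5\le d<d_0$. In low dimensions, our estimates
do not show that the gain $d-2$ outweighs the negative values of $\phi_l$ caused by the jump of the kernel. A stronger form of Lemma~\ref{lem.high} appears to be needed there.

Finally, the kernel is fixed as $n\to\infty$. A diagonal argument extends case (II) to radii $r_n$ that tend to $0$ slowly enough, but the compactness
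argument in Lemma~\ref{lem.approx} gives no rate. Thus, the results of \cite{ABI, FZ} for growing dimension are not contained in ours, and
radii that decay polynomially in a fixed dimension are beyond the present method.

\end{document}
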